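# Exact closure and convergence of equation-free methods for stochastic particle systems at finite time scale separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equation-free analysis of a stochastic many-particle simulator relies on the slaving hypothesis: after a short healing time all correlations are functions of the densities, which then obey a closed differential equation. Existing convergence theorems assume this. We prove it for particle systems with finite-range reactions and nearest-neighbour hopping on regular trees, and on all other nonamenable Cayley graphs, for every hopping rate above a finite threshold.

More precisely, the infinite hierarchy of correlations has an exactly invariant, exponentially attracting manifold of probability measures, parametrized by the densities. The implicit lift-evolve-restrict scheme converges to the flow on this manifold exponentially fast in the healing time, together with its derivatives. Hence coarse bifurcation diagrams converge, unstable branches included. For Monte Carlo runs on a random regular graph with $N$ vertices, a healing time of order $\log N$ gives an error of order $N^{-p}$ with $p>0$.

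On Euclidean lattices the conclusion is false. For every reaction and every finite hopping rate, no $C^1$ limit of the scheme has a hyperbolic unstable fixed point.

## 1. Introduction

A kinetic Monte Carlo or agent-based model is specified by local rules, but the questions asked about it concern a few densities. The equation for the densities involves pair correlations, the equation for pairs involves triples, and so on without end. The *slaving hypothesis* says that this hierarchy has an attracting invariant manifold which is a graph over the densities. Makeev *et al.* [12] adopted it as the basis for coarse bifurcation analysis of stochastic simulators and left open when it holds. Kuehn [7] proposed invariant manifold theory as the way to justify moment closure, and noted how little had been proved in this direction.

Two features of particle systems put the hypothesis outside classical invariant manifold theory.

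*Infinitely many sites.* A finite irreducible system has a linear master equation with a unique stationary law, so it has no bifurcations. Nonlinear macroscopic dynamics appears only in the limit of infinitely many sites.

*Finite time scale separation.* Adding sites does not make correlations decay faster. In a given model the ratio of fast to slow rates is a fixed number.

**Equation-free framework.** Equation-free methods [5] use the reduced model without deriving it. A lifting $\mathcal L$ turns macroscopic values $x$ into a microscopic state, the simulator $M$ evolves it, and a restriction $\mathcal R$ reads off macroscopic values. This gives the map $P(t;x)=\mathcal R(M(t;\mathcal L(x)))$. The implicit scheme with healing time $t$ and time step $\delta$ defines $y=\Phi_t(\delta;x)$ by

$$P(t;y)=P(t+\delta;x).\tag{1.1}$$

We ask whether, for an actual particle system, $\Phi_t$ converges as $t\to\infty$ to an exact reduced flow.

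## 2. Current state of analysis

**Convergence given a slow manifold.** Implicit schemes were introduced in [20, 14]. The error estimates of [14], and those for constrained runs [23], hold in the limit of infinite time scale separation. Sieber, Marschler and Starke [19], the starting point of this paper, removed that limit. They proved exponential convergence of (1.1) for a finite-dimensional flow that is *assumed* to have a normally attracting slow manifold. Their stochastic application is a linear Fokker–Planck equation, whose reduced flow is conjugate to a linear one. They point to moment hierarchies on networks as a case where the separation stays finite, but prove no result for them.

**Closure for particle systems.** Under a diffusive rescaling, rapid hopping on $\mathbb Z^n$ leads to a reaction-diffusion equation with the mean-field reaction term [2]. This yields information on stationary laws for large hopping rates [3], but no closed equation at a fixed rate. On sparse networks the usual closures are approximations [21], with exact results for special models such as SIR epidemics [6]. The local-field equations of Lacker, Ramanan and Wu [8] are exact on trees, but they are infinite-dimensional and depend on the whole past; see [18] for open questions on their long-time behaviour. To our knowledge, an exact finite-dimensional closure has not been established for a general class of reactions on a graph of bounded degree.

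**Lattice simulations.** Coarse bifurcation diagrams with unstable branches have been computed for lattice gases [13], and failures of closure without hopping have been studied numerically [15]. It has long been argued heuristically that short-range systems cannot sustain a spatially uniform exponential instability [1]. Theorem 3.5 is a rigorous version of this idea for the scheme (1.1).

### 2.1. Outline of results

Section 3 states the main results: exact closure (Theorem 3.3), convergence of the scheme (Theorem 3.4), and non-convergence on lattices (Theorem 3.5). Section 4 compares the two geometries for one bistable reaction. Section 5 treats Monte Carlo runs on finite networks. Section 6 discusses how long the healing time may be. The proofs are in Appendices A–C.

## 3. Closure and convergence in the case of a finite hopping rate

Let $\Gamma$ be an infinite group with identity $o$, generated by a finite symmetric set $\Sigma\not\ni o$, and let $D=|\Sigma|$. The sites are the elements of $\Gamma$, and $z$ is adjacent to $zs$ for $s\in\Sigma$. Invariance always refers to left multiplication by $\Gamma$. The main examples are $\mathbb Z^n$ and the $D$-regular tree, for which $\Gamma$ is the free product of $D$ groups of order two.

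Each site is in one of the $d+1\ge2$ states of a set $S$. Fix a finite block $B\ni o$ with $b=|B|$, and a stochastic matrix $K$ on $S^B$. The configuration $\eta\in S^\Gamma$ changes through two kinds of events.

- *Reaction.* For each $z$, at rate $1$, the pattern on $zB$ is replaced by a random pattern drawn according to $K$.
- *Hopping.* For each $z$ and $s\in\Sigma$, at rate $\kappa/2$, the states at $z$ and $zs$ are exchanged.

After rescaling time, any invariant finite-range reaction scheme has this form. We let $K$ depend smoothly on a parameter $\alpha$ in a compact interval $I$. We write $\mu_t=M(t;\mu)$ for the law at time $t$ started from $\mu$. A function $h$ on $S^\Gamma$ is *local* if it depends on finitely many sites, and $\mu(h)$ is its expectation.

**Lifting and restriction.** Let $\Delta\subset\mathbb R^S$ be the simplex of probability vectors, with vertices $e_j$. The lifting $\mathcal L(x)$ is the product measure with marginal $x\in\Delta$. The restriction $\mathcal R\mu=\mu(e_{\eta(o)})$ is the vector of densities. We abbreviate $\mu_t^x=M(t;\mathcal L(x))$. For invariant $\mu$, the first equation of the hierarchy is

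$$\frac{d}{dt}\mathcal R\mu_t=\mu_t(\varphi),\qquad \varphi(\eta)=\sum_{p\in B}\sum_{\zeta\in S^B}K(\eta|_B,\zeta)\,\big(e_{\zeta(p)}-e_{\eta(p)}\big).\tag{3.1}$$

The mean-field vector field is $f_0(x)=\mathcal L(x)(\varphi)$.

A law is a *factor of i.i.d.* if it is the law of an equivariant measurable function of independent, identically distributed site labels. This class contains all product measures and is preserved by the dynamics. Some such restriction on initial laws is needed, because a mixture of two product measures follows two orbits at once.

**Assumption 3.1 (Nonamenability).** *The transition operator $\mathsf p$ of simple random walk has norm $r_\Gamma<1$ on $\ell^2(\Gamma)$.*

By Kesten's theorem [4] this is equivalent to nonamenability of $\Gamma$. It holds for the regular tree with $D\ge3$.

**Assumption 3.2 (Spontaneous reactions).** *There is $\varepsilon>0$ such that, for every $\alpha$, every input pattern and every $j\in S$, the output of $K$ has state $j$ at $o$ with probability at least $\varepsilon$.*

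This assumption serves only to keep orbits away from $\partial\Delta$. It implies that the densities $\rho=\mathcal R\mu_t$ satisfy $\dot\rho_j\ge\varepsilon-b\rho_j$.

Constants $C$ and $c$ may depend on the graph, on $S$, $B$ and $K$, and on the numbers $r$ and $\delta_{\max}$ below. Constants $C_h$ may also depend on $h$. Unless stated otherwise, none of them depends on $\kappa$, $t$, $x$ or $\alpha$.

**Theorem 3.3 (Exact closure).** *Under Assumptions 3.1 and 3.2 there are $\kappa_0,c_0>0$ such that, for every $\kappa\ge\kappa_0$, there is a family $H(\rho)$, $\rho\in\Delta$, of invariant probability measures with the following properties. Here $\gamma=c_0\kappa$, $t\ge0$, and $h$ is any local function.*

1. *(Graph.) $\mathcal RH(\rho)=\rho$ and $|H(\rho)(h)-H(\rho')(h)|\le C_h|\rho-\rho'|$.*
2. *(Invariance.) The equation $\dot\rho=f(\rho):=H(\rho)(\varphi)$ generates a semiflow $\Psi$ on $\Delta$, and $M(t;H(\rho))=H(\Psi(t;\rho))$.*
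3. *(Shadowing of lifted states.) There is a homeomorphism $G$ of $\Delta$ such that*
$$|\mu_t^x(h)-H(\Psi(t;G(x)))(h)|\le C_he^{-\gamma t}.$$
4. *(Global attraction.) For every factor of i.i.d. $\mu$ there is $\rho\in\Delta$ such that*
$$|\mu_{1+t}(h)-H(\Psi(t;\rho))(h)|\le C_he^{-\gamma t}.$$

The map $G$ is the stable fiber projection composed with the lifting. The true slow flow in the coordinates of the lifting is therefore

$$\Phi_*(\delta;\cdot)=G^{-1}\circ\Psi(\delta;\cdot)\circ G.$$

**Theorem 3.4 (Convergence at a fixed hopping rate).** *Let Assumptions 3.1 and 3.2 hold, and fix an integer $r\ge1$ and $\delta_{\max}>0$. There is $\kappa_r\ge\kappa_0$ such that the following statements hold for every $\kappa\ge\kappa_r$.*

1. *For all $t,\delta\ge0$ and $x\in\Delta$, equation (1.1) has exactly one solution $y=\Phi_t(\delta;x)$ in $\Delta$.*
2. *$\Phi_*$ is the semiflow of a vector field $v_*$ that is $C^r$ in $(x,\alpha)$, and*
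$$\|\Phi_t(\delta;\cdot)-\Phi_*(\delta;\cdot)\|_{C^r(\Delta\times I)}\le Ce^{-\gamma t}\qquad(t\ge0,\ 0\le\delta\le\delta_{\max}).$$
3. *$\|v_*-f_0\|_{C^r(\Delta\times I)}\le C\kappa^{-1/2}$ and $\sup_{t\ge0}|P(t;x)-\Phi_*(t;x)|\le C\kappa^{-2}$.*

The threshold is finite but not optimized. No limit $\kappa\to\infty$ is taken, and the closure is exact at each $\kappa\ge\kappa_0$. Nothing is assumed about the reduced dynamics, which may be multistable, oscillatory or chaotic.

Each zero $x$ of $v_*$, stable or not, gives a true stationary law $H(G(x))$ of the particle system. Every stationary factor of i.i.d. arises in this way. By statement 3, hyperbolic equilibria, hyperbolic cycles and nondegenerate fold and Hopf points of $f_0$ persist in $v_*$ for large $\kappa$. By statement 2, the scheme converges to them.

**Lattices.** The next result needs neither assumption and allows general liftings and restrictions.

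**Theorem 3.5 (Non-convergence on lattices).** *Let the balls of $\Gamma$ grow subexponentially, as for $\mathbb Z^n$, and let $K$ and $\kappa\ge0$ be arbitrary. Let $\mathcal R$ consist of the expectations of $d'$ local functions. Let $\mathcal L$ be any lifting on an open set $U\subset\mathbb R^{d'}$ such that, for some $C,\theta>0$, the laws $\mathcal L(x)$ and $\mathcal L(x')$ can be coupled to differ at each site with probability at most $C|x-x'|^\theta$.*

*Fix $\delta>0$. Suppose that for all large $t$ the map $P(t;\cdot)$ is injective on $U$ and (1.1) has a solution $\Phi_t(\delta;x)\in U$ for $x$ in an open set $U'\subset U$. If $\Phi_t(\delta;\cdot)$ converges in $C^1(U')$, then the limit has no hyperbolic fixed point with an eigenvalue outside the unit circle.*

Every generic fold or Hopf point has a hyperbolic unstable equilibrium nearby. So on a lattice no bifurcation diagram containing such a point is a $C^1$ limit of the scheme.

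**Outline of proof of Theorems 3.3 and 3.4.** *Linear response.* We represent a perturbation of the law by random weights $w_A$, attached to finite sets $A$ of sites and carried along the actual trajectory. The mean of the one-site weights is the perturbation of the densities. Hopping leaves this mean unchanged. On a nonamenable graph it damps everything else at a rate of order $\kappa|A|$ (Lemma A.1), whereas reactions act at a rate of order $|A|$. This gives a cone condition for the whole hierarchy (Lemma A.3).

*Reduced flow.* The cone condition shows that $v_t=(\partial_xP)^{-1}\partial_tP$ converges exponentially as $t\to\infty$. Equation (1.1) is solved by integrating these vector fields.

*Slow manifold.* The family $H$ consists of the trajectories of product measures started on $\partial\Delta$, completed by limits of healed states.

Several ingredients are borrowed. Cone conditions are standard for inertial manifolds [16]. Expansions over sets of sites, with perturbations bounded relative to the size of the set, are familiar for stochastic and quantum spin systems [17, 22]. The one-site case of Lemma A.1 is the known spectral gap of Bernoulli shifts [10], and the other case adapts the usual isoperimetric argument [11].

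## 4. Example: a noisy majority reaction

Let $S=\{\pm1\}$ and let $B$ consist of three sites. With probability $1-\alpha$ all three adopt their majority state. Otherwise they are resampled independently and uniformly. Take $I=[\tfrac1{10},\tfrac12]$. In terms of the magnetization $m$,

$$f_0(m)=\tfrac32\big[(1-3\alpha)m-(1-\alpha)m^3\big].$$

On the $3$-regular tree, $v_*$ is odd and $C^3$-close to $f_0$ for large fixed $\kappa$. It has a supercritical pitchfork at some $\alpha_c=\frac13+O(\kappa^{-1/2})$, and three equilibria for $\alpha<\alpha_c$. The closure is not the mean-field closure. Indeed, $H(0)$ is stationary by symmetry, while the uniform product measure is not: under it the covariance of two sites of $B$ has initial growth rate at least $1-\alpha$.

On the tree, $\partial_mP(t;0)=\exp\int_0^t\partial_mv_s(0)\,ds$ grows exponentially for $\alpha<\alpha_c$. On $\mathbb Z^n$ the same reaction has the same $f_0$, but $|\partial_mP(t;0)|$ grows at most like $t^n$, by (B.1). There the coarse multiplier $\partial_mP(t+\delta;0)/\partial_mP(t;0)$ cannot converge to a number larger than one, however fast the hopping.

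## 5. Application: Monte Carlo simulation on finite networks

Let $\Gamma$ act on the right on a set $V_N$ of $N$ vertices. We run the same dynamics on $V_N$, omitting any block $vB$ with fewer than $b$ elements. Let $P_N(t;x)$ be the empirical density at time $t$ in a single run started from independent states with law $x$.

**Assumption 5.1 (Few short cycles).** *There is $\iota>0$ such that, for all but $N^{1-\iota}$ vertices $v$, the map $z\mapsto vz$ is injective on the ball of radius $\iota\log N$ about $o$.*

For the tree, the random regular graph formed by $D$ independent uniform perfect matchings satisfies this with probability tending to one, if $\iota(2\log D+1)<1$. Indeed, there are at most $D^\ell$ reduced words of length $\ell$, and each fixes a given vertex with probability $O(\ell^2/N)$.

**Theorem 5.2 (Convergence from single runs).** *Let Assumptions 3.1, 3.2 and 5.1 hold. There is $p>0$, independent of $\kappa\ge\kappa_1$, with the following property. Put $t_N=(p/\gamma)\log N$, and let $Y_N\subset\Delta$ be an $N^{-3p}$-dense grid with $O(N^{3dp})$ points. Given $x\in\Delta$ and $0\le\delta\le\delta_{\max}$, let $\hat y\in Y_N$ minimize*

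$$|P_N(t_N;y)-P_N(t_N+\delta;x)|.$$

*Then, for all $N$ large enough (depending on $\kappa$), $|\hat y-\Phi_*(\delta;x)|\le CN^{-p}$ with probability at least $1-CN^{-p}$.*

The limit here is the exact reduced flow of the infinite system at the given $\kappa$. The error bound contains no mean-field bias.

## 6. Discussion

### 6.1. Admissible healing times

The proof of Theorem 3.5 is quantitative. Use the product lifting, and suppose that the scheme stays sufficiently $C^1$-close to a given hyperbolic saddle or source for all healing times up to $t$. By (B.2), the expected number of initial sites that influence one site at time $t$ must then be exponentially large in $t$.

On $\mathbb Z^n$ this forces $t\le C\log(2+\kappa)$. Unstable branches computed on lattices, as in [13], can therefore describe a window of healing times, but not their limit. On any graph with $N$ sites, with $P$ the expected empirical density, it forces $t\le C\log N$. Thus at fixed $\kappa$ the order of the healing time in Theorem 5.2 is the largest possible.

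### 6.2. Other restrictions

Estimate (A.14) below gives, for every local $h$,

$$|\mu_{t+\delta}^x(h)-\mu_t^{\Phi_*(\delta;x)}(h)|\le C_he^{-\gamma t}.$$

The same flow $\Phi_*$ thus solves (1.1), up to an exponentially small residual, for every local restriction.

## 7. Outlook

Our results leave open hopping rates below $\kappa_0$, where a closure may need more variables or may not exist. Amenable groups of exponential growth are covered by neither Theorem 3.3 nor Theorem 3.5. Networks that rewire depending on the states are also not covered. The exponent $p$ in Theorem 5.2 is not optimized.

## 8. Conclusion

For reacting and hopping particles on nonamenable graphs, the slaving hypothesis holds exactly above a finite hopping rate, and implicit equation-free computations converge to the resulting nonlinear flow. With the same local rules on a Euclidean lattice, they cannot converge in $C^1$ to a flow with a hyperbolic unstable state.

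## Appendix A. Proof of Theorems 3.3 and 3.4

Throughout, $\kappa$ is large. It is increased finitely many times.

### A.1. Ancestors

We use the standard graphical construction. Each site $z$ carries an independent label. It consists of a uniform variable, used to generate the initial state, and marked Poisson clocks for the events indexed by $z$ and $(z,s)$. If $\eta_0$ is an equivariant function of the uniform variables, then $\eta_t$ is an equivariant function of the labels. The process is Feller [9], and its generator $\mathcal G$ satisfies $\mu_t(h)=\mu(h)+\int_0^t\mu_s(\mathcal Gh)\,ds$ for local $h$.

Let $h$ depend on a finite nonempty set $\Lambda$. Run time backward from $t$ to $0$ with a set that starts as $\Lambda$, is moved by the exchanges, and absorbs every reacting block that meets it. Call the result $A_t(\Lambda)$. Given the marked clocks, $h(\eta_t)$ depends only on $\eta_0$ on $A_t(\Lambda)$.

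Let $n_t$ count the reactions met and put $Z_t=|\Lambda|+bn_t\ge|A_t(\Lambda)|$. The process $Z$ jumps by $b$ at rate at most $bZ$. Hence $\mathbb EZ_t^k\le|\Lambda|^ke^{c_kt}$ with $c_k$ independent of $\kappa$. Given the ringing times, the expectation of $h(\eta_t)$ under $\mathcal L(x)$ is multilinear in $|A_t(\Lambda)|$ copies of $x$ and $n_t$ copies of $K$. Differentiating gives

$$\|\mu_t^x(h)\|_{C^k(\Delta\times I)}\le C_k|\Lambda|^ke^{c_kt}\|h\|_\infty.\tag{A.1}$$

Since $\partial_t\mu_t^x(h)=\mu_t^x(\mathcal Gh)$, the function $\mu_t^x(h)$ is smooth in $(t,x,\alpha)$.

Now take $\Lambda=\{o\}$, and let $R_t$ be the largest distance from $o$ reached by the backward set. The sum of $e^{\operatorname{dist}(o,z)}$ over this set has drift at most $\lambda=C(1+\kappa)$ times itself. The maximal inequality for supermartingales gives

$$\mathbb P(R_t\ge R)\le e^{\lambda t-R}.\tag{A.2}$$

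### A.2. Fields of weights and their spectral gap

Let $E=\{\xi\in\mathbb R^S:\sum_j\xi_j=0\}$. Form the Hilbert sum $\mathcal F=\bigoplus_AE^{\otimes A}$ over finite $A\subset\Gamma$, with $E^{\otimes\emptyset}=\mathbb R$. Here each factor $E$ carries $\vartheta$ times the Euclidean norm, with $\vartheta\in(0,1]$ fixed below. For finite $\Lambda$ we have

$$\mathcal F=\mathcal F_\Lambda\otimes\mathcal F_{\Lambda^c},\qquad\mathcal F_\Lambda=\bigotimes_{z\in\Lambda}(\mathbb R\oplus E).$$

Let $\Pi_\Lambda$ be the orthogonal projection onto the components with $A\cap\Lambda\ne\emptyset$. For an edge $e$, let $\sigma_e$ be the unitary involution that exchanges the factors at its endpoints.

A *field* is an equivariant family $w=(w_A)_{A\ne\emptyset}$ of functions of the labels, with $w_A\in E^{\otimes A}$. Put

$$\|w\|^2=\sum_{A\ni o}\frac{\mathbb E|w_A|^2}{|A|},\qquad\mathcal N(w)=\sum_{A\ni o}\mathbb E|w_A|^2.$$

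Let $\mathcal H_k$ be the Hilbert space of fields of finite norm that vanish for $|A|>k$. On $\mathcal H_k$,

$$\|w\|^2\le\mathcal N(w)\le k\|w\|^2,\qquad\mathbb E|\Pi_\Lambda w|^2\le|\Lambda|\,\mathcal N(w).$$

We identify $u\in E$ with the *constant field* that equals $u$ on all singletons and vanishes on larger sets. The orthogonal projection of $w$ onto the constant fields is $\mathbb Ew_{\{o\}}$.

**Lemma A.1 (Spectral gap).** *There is $g>0$, depending only on the graph, such that for all $k$ and all $w\in\mathcal H_k$ with $\mathbb Ew_{\{o\}}=0$,*

$$\mathcal E(w):=\sum_{s\in\Sigma}\mathbb E|(\sigma_{\{o,s\}}-1)w|^2\ge g\,\mathcal N(w).$$

*Proof.* Both sides split according to $|A|$. We may therefore assume that $w$ lives on sets of one size $k$.

*Case $k=1$.* Write $w_z=w_{\{z\}}$, so that $\mathcal E=2\sum_s\mathbb E|w_o-w_s|^2$. Let $w_z=\sum_Fw_z^F$ be the orthogonal (Hoeffding) decomposition with respect to the labels. Since the mean is zero, $F$ runs over nonempty finite sets. Define $a\ge0$ by

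$$a(z)^2=\sum_{F\ni o}\mathbb E|w_z^F|^2/|F|.$$

Equivariance and orthogonality give $\sum_za(z)^2=\mathbb E|w_o|^2$. Together with the triangle inequality they also give $\sum_z(a(z)-a(zs))^2\le\mathbb E|w_o-w_s|^2$. Hence

$$\mathcal E\ge4D\langle a,(1-\mathsf p)a\rangle\ge4D(1-r_\Gamma)\mathcal N.$$

*Case $k\ge2$.* Fix $q\in(r_\Gamma,1)$ and put $\psi=(1-\mathsf p/q)^{-1}\delta_o$. Then $\psi>0$ and $\mathsf p\psi\le q\psi$. Also $\psi(z)\le\psi(o)$, because $(1-\mathsf p/q)^{-1}$ is positive definite with constant diagonal. For adjacent sites put $J(z,y)=\log(\psi(z)/\psi(y))$. This function is antisymmetric, and

$$|J|\le\log D,\qquad J(z,o)\le0,\qquad\sum_{y\sim z}J(z,y)\ge D\log(1/q).$$

The last inequality is Jensen's.

Call $(A,z,y)$ a *move* if $|A|=k$, $o\in A$, $z\in A\setminus\{o\}$, $y\notin A$ and $y\sim z$. Write $A'=(A\setminus\{z\})\cup\{y\}$. Each $A$ has at most $D(k-1)$ moves, and $(A,z,y)\mapsto(A',y,z)$ is an involution of the moves.

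Sum the last inequality for $J$ over $z\in A\setminus\{o\}$. The edges inside $A\setminus\{o\}$ cancel, and the edges into $o$ contribute at most zero. So the sum of $J$ over the moves of $A$ is at least $(k-1)D\log(1/q)$.

Put $a(A)=(\mathbb E|w_A|^2)^{1/2}$ and $\mathcal D=\sum_{\rm moves}(a(A)-a(A'))^2$. By the involution and Cauchy–Schwarz,

$$(k-1)D\log(1/q)\,\mathcal N\le\frac12\sum_{\rm moves}J(z,y)\big(a(A)^2-a(A')^2\big)\le\log D\,\sqrt{D(k-1)\,\mathcal N\,\mathcal D}.$$

The function $a$ is invariant. Translating each move by $z^{-1}$ and using the triangle inequality gives

$$\mathcal D=(k-1)\sum_{s}\ \sum_{A\ni o,\ s\notin A}\big(a(A)-a((A\setminus\{o\})\cup\{s\})\big)^2\le(k-1)\,\mathcal E.$$

Therefore $\mathcal E\ge D(\log q/\log D)^2\mathcal N$. ∎

We now fix

$$\vartheta=\min\{1,g/(80D)\},\qquad\omega=g\kappa/32,\qquad\gamma=\omega/3.$$

### A.3. Linear response

For $j\in S$ let $I_j:\mathbb R\oplus E\to\mathbb R^S$ be the isomorphism $I_j(c,\xi)=ce_j+\xi$. For a configuration $\eta$, the tensor product $I_\eta=\bigotimes_{z\in\Lambda}I_{\eta(z)}$ maps $\mathcal F_\Lambda$ onto the signed measures on $S^\Lambda$. For $h$ depending on $\Lambda$, define

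$$h[\eta,w]=\int h\,d\Big(I_\eta\,(w_A)_{A\subset\Lambda}\Big),$$

with $w_\emptyset=0$ for fields. Vectors in $E$ have total mass zero, so enlarging $\Lambda$ does not change this value. Since $\mathbb E|w_A|^2\le|A|\,\|w\|^2$,

$$\mathbb E|h[\eta,w]|\le C^{|\Lambda|}\|h\|_\infty\|w\|.\tag{A.3}$$

A *response* is a family $(T_t)_{t\ge0}$ of invariant linear functionals on local functions such that

$$T_t(h)=T_0(h)+\int_0^tT_s(\mathcal Gh)\,ds,\qquad|T_t(h)|\le C_\tau^{|\Lambda|}\|h\|_\infty\quad(t\le\tau).\tag{A.4}$$

The constant $C_\tau$ may depend on $\tau$, $\kappa$ and $T$. We say that $T$ *starts from* $(\eta_0,w^0)$ if $T_0(h)=\mathbb E\,h[\eta_0,w^0]$, where $\eta_0$ and $w^0\in\mathcal H_b$ are equivariant functions of the initial uniform variables. We then write

$$u(t)=T_t(e_{\eta(o)})\in E,\qquad\chi_0=\|w^0-u(0)\|.$$

Thus $u$ is the response of the densities, and $\chi_0$ is the initial size of everything else.

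**Lemma A.2 (Slaving of the response).** *Every response starting from some $(\eta_0,w^0)$ satisfies*

$$|T_t(h)|\le C_h\Big(|u(t)|+\chi_0e^{-2\omega t}+\int_0^te^{-2\omega(t-s)}|u(s)|\,ds\Big).\tag{A.5}$$

*Proof. Step 1: an equation for the weights.* Consider an event with support $\Lambda_0$ and stochastic matrix $Q$, and let $Q^*$ be its action on measures. On $\mathcal F_{\Lambda_0}$ define

$$X_{\Lambda_0}(\eta)=I_\eta^{-1}\Big(Q^*I_\eta-\sum_\zeta Q(\eta|_{\Lambda_0},\zeta)\,I_\zeta\Big),$$

and tensor it with the identity on the other sites. Let $\eta^\zeta$ be $\eta$ with the pattern $\zeta$ inserted on $\Lambda_0$. By the definitions,

$$(Qh)[\eta,w]-\sum_\zeta Q(\eta|_{\Lambda_0},\zeta)\,h[\eta^\zeta,w]=h[\eta,X_{\Lambda_0}w].$$

The operator $X_{\Lambda_0}$ annihilates the component $A=\emptyset$ of $\mathcal F_{\Lambda_0}$. Its range has no such component, because $Q^*$ preserves mass. Hence $X_{\Lambda_0}=\Pi_{\Lambda_0}X_{\Lambda_0}\Pi_{\Lambda_0}$. Put

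$$X=\sum_zX_{zB}+\frac\kappa2\sum_{z,s}X_{\{z,zs\}}.$$

Each component $(Xw)_A$ is a finite sum. Summing the previous identity over the events gives

$$(\mathcal Gh)[\eta,w]=\big(\mathcal G\,h[\cdot,w]\big)(\eta)+h[\eta,X(\eta)w].\tag{A.6}$$

*Step 2: dissipation.* Let $X^k$ be $X(\eta_t)$ followed by deletion of the components with $|A|>k$. For $w,w'\in\mathcal H_k$ we claim that

$$\langle w',X^kw\rangle=\mathbb E\langle w',X_Bw\rangle_{\mathcal F}+\frac\kappa2\sum_s\mathbb E\langle w',X_{\{o,s\}}w\rangle_{\mathcal F}.\tag{A.7}$$

For the reaction term, the function

$$F(y,z)=\sum_{A\ni y}\mathbb E\langle w'_A,(X_{zB}w)_A\rangle/|A|$$

is invariant under simultaneous translation of $y$ and $z$. Hence $\sum_zF(o,z)=\sum_yF(y,o)$, which is the claim. The sums converge absolutely, as they are bounded by $C(\mathcal N(w')\mathcal N(w))^{1/2}$. The hopping terms are treated in the same way. In particular, $X^k$ is bounded on $\mathcal H_k$. It is strongly continuous in $t$, since $\eta_t$ is continuous in probability on finite sets.

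For an edge $e$, with $\eta^e$ the exchanged configuration, we have $Q^*I_\eta=I_{\eta^e}\sigma_e$. Therefore

$$X_e=I_\eta^{-1}I_{\eta^e}(\sigma_e-1).$$

So $X_e$ annihilates constant fields. Since $I_i^{-1}I_j(c,\xi)=(c,\xi+c(e_j-e_i))$, we also have

$$\|I_\eta^{-1}I_{\eta^e}-1\|\le(1+\sqrt2\,\vartheta)^2-1\le5\vartheta.$$

It follows that

$$\langle w,X_ew\rangle_{\mathcal F}\le-\tfrac12|(\sigma_e-1)w|^2+10\vartheta|\Pi_ew|^2.$$

Write $w=u+w^\perp$ with $u=\mathbb Ew_{\{o\}}$. By Lemma A.1 and the choice of $\vartheta$, the hopping part of $\langle w^\perp,X^kw\rangle$ is at most

$$\kappa\big(-g/4+10\vartheta D\big)\mathcal N(w^\perp)\le-\tfrac18g\kappa\,\mathcal N(w^\perp).$$

The reaction part is at most $C\mathcal N(w^\perp)+C|u|\,\|w^\perp\|$, because $X_Bu$ lives on subsets of $B$. For large $\kappa$, and uniformly in $k$, we obtain

$$\langle w^\perp,X^kw\rangle\le-2\omega\|w^\perp\|^2+C|u|\,\|w^\perp\|.\tag{A.8}$$

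*Step 3: truncated responses.* For $k\ge b$ solve $\dot w=X^kw$ with $w(0)=w^0$ in $\mathcal H_k$. Picard iteration shows that $w(t)$ depends only on the labels up to time $t$. Put

$$T_t^k(h)=\mathbb E\,h[\eta_t,w(t)].$$

If $h$ depends on at most $k$ sites, the deleted components do not contribute to $h[\eta,Xw]$. The Markov property and (A.6) then give $\frac d{dt}T^k_t(h)=T^k_t(\mathcal Gh)$.

Let $u^k=\mathbb Ew_{\{o\}}=T^k_t(e_{\eta(o)})$ and $\chi=\|w^\perp\|$. By invariance, $\dot u^k=T^k_t(\varphi)$, as in (3.1). By (A.3) and (A.8),

$$|\dot u^k|\le C(|u^k|+\chi),\qquad\tfrac12\tfrac{d}{dt}\chi^2\le-2\omega\chi^2+C|u^k|\chi.$$

Thus $\|w(t)\|$ is bounded on compact time intervals, uniformly in $k$. Integrating the second inequality and using (A.3) gives (A.5) for $T^k$ and $u^k$.

*Step 4: removing the truncation.* By Arzelà–Ascoli and a diagonal argument, a subsequence of $T^k$ converges, for each $h$ and locally uniformly in $t$. The limit is a response with initial value $T_0$ that satisfies (A.5). It remains to show that (A.4) has only one solution with a given initial value.

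Let $T_0=0$. The function $\mathcal Gh$ is a sum of at most $c|\Lambda|$ terms, each of norm at most $c\|h\|_\infty$ and each depending on at most $|\Lambda|+b$ sites. Here $c$ depends on $\kappa$. Iterating (A.4) $m$ times gives

$$|T_t(h)|\le\frac{(c^2t)^m}{m!}\,C_\tau^{|\Lambda|+mb}\,\|h\|_\infty\prod_{i<m}(|\Lambda|+ib).$$

This tends to zero as $m\to\infty$ whenever $c^2bC_\tau^b\,t<1$. That condition does not involve $\Lambda$, so finitely many repetitions give $T=0$ on $[0,\tau]$. ∎

**Lemma A.3 (Cone condition).** *There are $a,c\ge1$, independent of $\kappa$, such that every response in Lemma A.2 satisfies, for $a\le\beta\le\omega$ and $0\le t\le\tau$,*

$$e^{\beta t}|u(t)|\le2e^{\beta\tau}|u(\tau)|+2c\chi_0/\beta,\tag{A.9}$$

$$|T_t(h)|\le C_h\big(e^{\beta\tau}|u(\tau)|+\chi_0\big)e^{-\beta t}.\tag{A.10}$$

*Proof.* Let $m=\max_{[0,\tau]}e^{\beta t}|u(t)|$. Since $2\omega-\beta\ge1$, (A.5) gives $|T_t(h)|\le C_h(2m+\chi_0)e^{-\beta t}$. Apply this to $\dot u=T_t(\varphi)$, with $c=\max\{1,C_\varphi\}$, and integrate backward from $\tau$:

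$$m\le e^{\beta\tau}|u(\tau)|+c(2m+\chi_0)/\beta.$$

With $a=4c$ both claims follow. ∎

### A.4. The reduced vector field and the implicit scheme

Let $\eta_0$ have law $\mathcal L(x)$. By Section A.1, the following are responses.

- For $\xi\in E$, the derivative $\xi\cdot\partial_x\mu_t^x$ starts from the constant field $\xi$. It has $\chi_0=0$.
- The derivative $\partial_t\mu_t^x(h)=\mu_t^x(\mathcal Gh)$ has an initial value with no hopping part, since hopping preserves $\mathcal L(x)$. It starts from $w^0=\sum_zw^{(z)}$, where $w^{(z)}\in\mathcal F_{zB}$ is $I_{\eta_0}^{-1}$ applied to the mass-zero measure $K(\eta_0|_{zB},\cdot)-\delta_{\eta_0|_{zB}}$. It has $u(0)=f_0(x)$ and $\chi_0\le C$.

Applying (A.9) with $\beta=a$ to the first response shows that $\partial_xP(t;x):E\to E$ is invertible, with

$$\|\partial_xP(t;x)^{-1}\|\le2e^{at}.$$

Define $v_t=(\partial_xP)^{-1}\partial_tP$, and note that $v_0=f_0$. For fixed $\tau$ and $x$, the response $(\partial_t-v_\tau(x)\cdot\partial_x)\mu_t^x$ has $u(\tau)=0$ and $\chi_0\le C$. Lemma A.3 with $\beta=\omega$ gives, for $t\le\tau$,

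$$|(\partial_t-v_\tau\cdot\partial_x)\mu_t^x(h)|\le C_he^{-\omega t},\qquad|\partial_xP(t;x)(v_t-v_\tau)|\le C\omega^{-1}e^{-\omega t}.\tag{A.11}$$

Hence $|v_t-v_\tau|\le C\omega^{-1}e^{-(\omega-a)t}$. So $v_t$ converges uniformly to a limit $v_*$, and (A.11) also holds with $v_*$ in place of $v_\tau$.

**Derivatives.** We have $\partial_tP=\mu_t^x(\varphi)$. So (A.1) and the bound on the inverse give $\|v_t\|_{C^k}\le C_ke^{c_k't}$, with constants independent of $\kappa$. On the convex polytope $\Delta\times I$ we use the Landau–Kolmogorov inequality

$$\|F\|_{C^{r+1}}\le C\|F\|_{C^0}^{1/2}\|F\|_{C^{2r+2}}^{1/2}.$$

Apply it to $v_t-v_\tau$ for $t\le\tau\le t+1$, and sum over unit steps. For $\omega\ge3(a+c'_{2r+2})$ this yields

$$\|v_t-v_*\|_{C^{r+1}(\Delta\times I)}\le C\kappa^{-1/2}e^{-\gamma t}.\tag{A.12}$$

Taking $t=0$ gives the first estimate of Theorem 3.4(3). All $v_t$ and $v_*$ therefore have a common Lipschitz constant $L$ independent of $\kappa$. On the facet $x_j=0$ we have $f_0(x)_j\ge\varepsilon$. For large $\kappa$, all these vector fields thus point strictly into $\Delta$.

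**Solution of (1.1).** Let $Y$ solve $Y'(s)=v_{t+\delta-s}(Y(s))$ with $Y(0)=x$. It lies in the interior of $\Delta$ for $s>0$. By the definition of $v$, the function $s\mapsto P(t+\delta-s;Y(s))$ is constant. So $y=Y(\delta)$ solves (1.1).

The case $t=0$ shows that $P(\delta;\cdot)$ is itself the solution map of such an equation. Consequently,

$$e^{-Lt}|x-x'|\le|P(t;x)-P(t;x')|\le e^{Lt}|x-x'|.\tag{A.13}$$

The solution of (1.1) is therefore unique, and $\Phi_t(\delta;x)=Y(\delta)$.

For now, define $\Phi_*$ as the semiflow of $v_*$. Section A.5 shows that this agrees with the definition in Section 3. Estimate (A.12) and Gronwall's inequality for the variational equations give Theorem 3.4(2).

Finally, differentiate $\mu_{t+\delta-s}^{\Phi_*(s;x)}(h)$ in $s$ and use (A.11) with $v_*$. This gives

$$|\mu_{t+\delta}^x(h)-\mu_t^{\Phi_*(\delta;x)}(h)|\le C_he^{-\omega t}\qquad\text{for all }t,\delta\ge0.\tag{A.14}$$

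For the densities, the second bound in (A.11) improves the right-hand side to $C\omega^{-2}e^{-\omega t}$. At $t=0$ this is the second estimate of Theorem 3.4(3).

### A.5. The slow manifold

**Definition.** Put $\Delta_t=P(t;\Delta)$. These compact sets decrease, and $\Delta_{t+\delta}\subset P(t;\operatorname{int}\Delta)$ for $\delta>0$. For $\rho=P(t;x)$ put $H_t(\rho)=\mu_t^x$, which is well defined by (A.13). Differentiate $\mu_{t+\delta-s}^{Y(s)}(h)$ in $s$ and use (A.11) with $\tau$ equal to the current time. This gives

$$|H_{t+\delta}(\rho)(h)-H_t(\rho)(h)|\le C_he^{-\omega t}\qquad(\rho\in\Delta_{t+\delta}).\tag{A.15}$$

Let $\operatorname{age}(\rho)=\sup\{t:\rho\in\Delta_t\}$. If this is a finite number $t$, then $\rho=P(t;y)$ for some $y\in\Delta$ by compactness. Moreover $y\in\partial\Delta$, since otherwise we could solve the equation for $Y$ backward from $y$ and obtain $\rho\in\Delta_{t+\delta}$ for a small $\delta>0$. Conversely, $P(t;y)$ has age $t$ for every $y\in\partial\Delta$, by injectivity and the inclusion above.

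Define $H(\rho)=H_{\operatorname{age}(\rho)}(\rho)$. For infinite age this means the weak limit, which exists by (A.15). Then $H(\rho)$ is an invariant probability measure with $\mathcal RH(\rho)=\rho$, and

$$|\mu_t^x(h)-H(P(t;x))(h)|\le C_he^{-\omega t}.\tag{A.16}$$

**Lipschitz continuity.** By (A.15), $H(\cdot)(h)$ is the uniform limit as $\tau\to\infty$ of

$$F_\tau(\rho)=H_{\min\{\operatorname{age}(\rho),\tau\}}(\rho)(h).$$

The simplex is the union of finitely many closed pieces. One is the image under $P$ of $\{\tau\}\times\Delta$. The others are the images of $[0,\tau]\times\{y\in\Delta:y_j=0\}$ for $j\in S$. Each parametrization is smooth and injective, and on each piece $F_\tau(P(t;y))=\mu_t^y(h)$.

A tangent vector $(\theta,\xi)\ne0$ to one of these parameter sets gives the response $T=(\theta\partial_t+\xi\cdot\partial_x)\mu^y$. It has $u(0)=\theta f_0(y)+\xi$ and $\chi_0\le C|\theta|$. Either $\theta=0$, or $\xi_j=0$ and $|u(0)|\ge\varepsilon|\theta|$. In both cases $u(0)\ne0$ and $\chi_0\le C'|u(0)|$.

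Use (A.9) at time $0$, with horizon $t$ and $\beta=\max\{a,4cC'\}$. It gives $|u(0)|\le4e^{\beta t}|u(t)|$. Then (A.10) gives

$$|T_t(h)|\le C_h|u(t)|,\qquad u(t)\ne0.$$

So each parametrization is an injective immersion of a compact convex set. Within each piece, $F_\tau$ has pointwise Lipschitz constant at most $C_h$ at every point. There are finitely many closed pieces, so the same holds within $\Delta$. Since $\Delta$ is convex, $F_\tau$ is $C_h$-Lipschitz. Letting $\tau\to\infty$ proves Theorem 3.3(1). We enlarge $L$ to bound the Lipschitz constant of $f$, and take $\kappa$ so large that $L\le\gamma$.

**Invariance.** If $\rho=P(t;y)$ with $y\in\partial\Delta$, then

$$M(s;H(\rho))=\mu_{t+s}^y=H(P(t+s;y)).$$

If $\rho$ has infinite age, then $H(\rho)=\lim_t\mu_t^{x_t}$ with $P(t;x_t)=\rho$. By the Feller property, $M(s;H(\rho))=\lim_t\mu_{t+s}^{x_t}$. This belongs to the family $H$ by (A.16) and the continuity of $H$. Now (3.1) gives Theorem 3.3(2). In particular, $\Psi(t;y)=P(t;y)$ for $y\in\partial\Delta$.

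**Shadowing.** Follow $\dot\rho=f(\rho)$ backward from a point of $\Delta_\tau$. If the orbit reached $\partial\Delta$ after a time $s<\tau$, the point would have age $s$, which is impossible. Hence $\Delta_\tau\subset\Psi(\tau;\Delta)$. So $G_\tau=\Psi(\tau;\cdot)^{-1}\circ P(\tau;\cdot)$ is a continuous self-map of $\Delta$ that fixes $\partial\Delta$ pointwise.

By (A.16), $|\partial_tP-f(P)|\le Ce^{-\omega t}$. Gronwall's inequality backward from $\tau$ gives

$$|P(t;x)-\Psi(t;G_\tau(x))|\le C\int_t^\tau e^{L(s-t)-\omega s}\,ds\le Ce^{-\omega t}\qquad(t\le\tau).$$

Hence $|G_{\tau'}-G_\tau|\le Ce^{(L-\omega)\tau}$ for $\tau'\ge\tau$. The uniform limit $G$ is continuous and satisfies

$$|P(t;x)-\Psi(t;G(x))|\le Ce^{-\omega t}\qquad(t\ge0).$$

With (A.16) and Lipschitz continuity this gives the estimate in Theorem 3.3(3).

If $G(x)=G(x')$, then (A.13) gives $e^{-Lt}|x-x'|\le Ce^{-\omega t}$ for all $t$, so $x=x'$. The map $G$ is onto, because it is continuous and fixes $\partial\Delta$ pointwise. Thus $G$ is a homeomorphism.

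By (A.14), the $\Psi$-orbits of $\Psi(\delta;G(x))$ and $G(\Phi_*(\delta;x))$ approach each other at rate $\omega>L$. They therefore coincide. This proves $\Phi_*=G^{-1}\circ\Psi\circ G$ and completes the proof of Theorem 3.4.

### A.6. General initial laws

Let $\mu$ be a factor of i.i.d. Replacing $\mu$ by $\mu_1$, we may assume that all entries of $\rho_0=\mathcal R\mu$ are at least $\varepsilon/(2b)$. By Theorem 3.3(3), it suffices to find $x\in\Delta$ with $|\mu_t(h)-\mu_t^x(h)|\le C_he^{-\omega t}$ for all $t$.

Let $\mathcal Y=\{y\in[0,\infty)^S:\sum_jy_j\le1\}$. For $y\in\mathcal Y$, draw $\eta^0$ from $\mu$. Given $\eta^0$, draw the states $\eta_0(z)$ independently with laws

$$\Big(1-\sum_jy_j\Big)e_{\eta^0(z)}+y.$$

Call the resulting law $\mu^y$. It is a factor of i.i.d., equal to $\mu$ for $y=0$ and to $\mathcal L(y)$ for $y\in\Delta$.

The argument for (A.1), applied conditionally on $\eta^0$, shows that $\mu_t^y(h)$ is $C^1$ in $y$. Its derivative in a direction $y'\in\mathbb R^S$ is a response. It starts from the one-site field

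$$w^0_{\{z\}}=y'-\Big(\sum_jy'_j\Big)e_{\eta^0(z)}.$$

Fix $\tau$. For $y'\in E$ this field is constant, so by (A.9) the derivative of $\mathcal R\mu_\tau^y$ is invertible on $E$. Hence there is a unique $\xi(y)\in E$, continuous in $y$, such that the response in the direction $\rho_0+\xi(y)$ has $u(\tau)=0$. This response has $u(0)=\xi(y)$ and $\chi_0\le C$. Lemma A.3 with $\beta=\omega$ gives

$$|\xi(y)|\le C/\omega,\qquad|T_t(h)|\le C_he^{-\omega t}\quad(t\le\tau).$$

For large $\kappa$ we thus have $\rho_0+\xi(y)\in\Delta$.

Extend $\xi$ to $\mathbb R^S$ by nearest-point projection onto $\mathcal Y$. By Peano's theorem, the equation $dy/ds=\rho_0+\xi(y)$ with $y(0)=0$ has a solution on $[0,1]$. Its entries are nonnegative with sum $s$. So it stays in $\mathcal Y$ and ends at a point $x_\tau\in\Delta$. Integrating along it gives

$$|\mu_t(h)-\mu_t^{x_\tau}(h)|\le C_he^{-\omega t}\qquad(t\le\tau).$$

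Any limit point $x$ of $x_\tau$ as $\tau\to\infty$ has the required property. This proves Theorem 3.3(4). ∎

## Appendix B. Proof of Theorem 3.5

Couple the two liftings and run them with the same clocks, chosen independently of the initial states. A site can differ at time $t$ only if one of its ancestors differs initially. With $W(t)=\mathbb E|A_t(\{o\})|$, this gives

$$|P(t;x)-P(t;x')|\le C\,W(t)\,|x-x'|^\theta.\tag{B.1}$$

The ancestors lie in the ball of radius $R_t$. By (A.2) and subexponential growth, $W(t)=e^{o(t)}$. On $\mathbb Z^n$ we get $W(t)\le C(1+(1+\kappa)t)^n$.

Suppose that the limit has a hyperbolic fixed point, placed at $0$, whose Jacobian $\Xi$ has a nontrivial unstable subspace. Split vectors into stable and unstable parts. Choose a norm $|x|=\max\{|x^s|,|x^u|\}$ with $\|\Xi_s\|,\|\Xi_u^{-1}\|\le q<1$. Fix $q'\in(q,1)$ and $\varepsilon_1>0$ with $q/q'+2\varepsilon_1<1$.

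By $C^1$ convergence there are $r_1>0$ and $t_0$ with the following property. For $t\ge t_0$, on the closed ball of radius $r_1$,

$$\Phi_t(\delta;\cdot)=\Xi+F_t,\qquad|F_t(0)|\le\varepsilon_1r_1,\qquad\operatorname{Lip}F_t\le\varepsilon_1.$$

We take $t_0$ so large that $P(t_0;\cdot)$ is injective.

Fix $m\ge1$ and an unstable vector $\xi$ with $|\xi|\le r_1$. Put $t_j=t_0+(m-1-j)\delta$ for the step from index $j$ to $j+1$, and write $F_{(j)}$ for the corresponding remainder. Consider the equations

$$x_0^s=0,\quad x_{j+1}^s=\Xi_sx_j^s+F_{(j)}^s(x_j),\qquad x_m^u=\xi,\quad x_j^u=\Xi_u^{-1}\big(x_{j+1}^u-F_{(j)}^u(x_j)\big),$$

for $0\le j<m$. Their right-hand sides define a map on sequences $(x_0,\dots,x_m)$ in the ball. It is a self-map because $q+2\varepsilon_1<1$, and it contracts the maximum norm by the factor $q+\varepsilon_1$. Its fixed point is an orbit of the maps $\Xi+F_{(j)}$. Applying (1.1) $m$ times gives

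$$P(t_0+m\delta;x_0)=P(t_0;x_m).$$

Let $(x_j)$ and $(x_j')$ be the solutions for $\xi=0$ and for some $\xi$ with $|\xi|=r_1$. Then $|x_m-x'_m|\ge r_1$. The number $\Theta=\max_j(q')^{j-m}|x_j-x_j'|$ satisfies

$$\Theta\le\max\{r_1,(q/q'+\varepsilon_1)\Theta\}.$$

So $\Theta\le r_1$, and $|x_0-x_0'|\le r_1(q')^m$.

By injectivity and compactness, $|P(t_0;x_m)-P(t_0;x'_m)|\ge c>0$ independently of $m$. With (B.1) we obtain

$$c\le C\,W(t_0+m\delta)\,(q')^{\theta m}.\tag{B.2}$$

This contradicts $W(t)=e^{o(t)}$ as $m\to\infty$. ∎

Only the healing times $t_0,t_0+\delta,\dots,t_0+(m-1)\delta$ were used for (B.2). For the product lifting and $t_0=0$, the map $P(0;\cdot)$ is the identity, so the constants do not depend on $\kappa$ or on the graph. The polynomial bound for $W$ on $\mathbb Z^n$, and the bound $W\le N$ on $N$ sites, give the claims of Section 6.1.

## Appendix C. Proof of Theorem 5.2

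Put $c_1=\min\{\iota/2,1/(4\log D)\}$ and $R=c_1\log N$. Let $v$ be a vertex with the injectivity property of Assumption 5.1. Define $\hat\eta(v)=\eta_t(v)$ if its ancestors stay at distance less than $R$ from $v$, and let $\hat\eta(v)$ be a fixed state otherwise.

For large $N$, the variable $\hat\eta(v)$ depends only on the labels within distance $R+C$ of $v$. It has the same law as the corresponding variable on $\Gamma$. By (A.2), it differs from $\eta_t(v)$ with probability at most $e^{\lambda t-R}$. Two such variables are independent when their vertices are more than $2(R+C)$ apart. Hence, for $\lambda t\le R/2$,

$$\mathbb E|P_N(t;x)-P(t;x)|^2\le C\big(N^{-\iota}+e^{\lambda t-R}+D^{2R}/N\big)\le CN^{-c_1/2}.$$

The ratio $\lambda/\gamma$ is bounded independently of $\kappa$. So we can choose $p>0$, independently of $\kappa$, with

$$p\lambda/\gamma\le c_1/4,\qquad(3d+5)p\le c_1/2.$$

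Then $\lambda(t_N+\delta)\le R/2$ for large $N$. By Chebyshev's inequality and a union bound, with probability at least $1-CN^{-p}$ all $|Y_N|+1$ runs have error at most $N^{-2p}$.

Since $L\le\gamma$, we have $e^{Lt_N}\le N^p$. Compare $\hat y$ with a grid point nearest to $\Phi_{t_N}(\delta;x)$. The upper bound in (A.13) gives

$$|P(t_N;\hat y)-P(t_N+\delta;x)|\le4N^{-2p}+N^pN^{-3p}=5N^{-2p}.$$

The lower bound in (A.13) then gives $|\hat y-\Phi_{t_N}(\delta;x)|\le5N^{-p}$. Finally, $|\Phi_{t_N}(\delta;x)-\Phi_*(\delta;x)|\le Ce^{-\gamma t_N}=CN^{-p}$ by Theorem 3.4. ∎
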